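\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\St}{\operatorname{St}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\title{Approximate Conjugacy of Minimal Homeomorphisms\\ of the Torus and of Odd Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
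\maketitle

\begin{abstract}
We show that a totally irrational pseudo-rotation of the two-torus which has an invariant measure of full support is a uniform limit of conjugates of the translation with the same rotation vector. No smoothness is assumed. It follows that two minimal homeomorphisms of this kind are approximately $K$-conjugate exactly when their crossed products have isomorphic scaled ordered $K_0$-groups and, in the uniquely ergodic case, exactly when the crossed products are isomorphic. The corresponding statement fails in dimension three. Every odd sphere of dimension at least three carries continuum many uniquely ergodic minimal diffeomorphisms with the same crossed product, no two of which are even weakly approximately conjugate.
\end{abstract}

\section{Introduction}

A minimal homeomorphism $\alpha$ of an infinite compact metric space $X$ gives a simple $C^*$-algebra $A_\alpha=C(X)\rtimes_\alpha\Z$. One would like to know what an isomorphism $A_\alpha\cong A_\beta$ means for the dynamics. On the Cantor set it means strong orbit equivalence, by the theorem of Giordano, Putnam and Skau \cite{GPS}. On a connected space orbit equivalence reduces to flip conjugacy, and a different relation is needed. Lin and Matui \cite{LM1} proposed approximate $K$-conjugacy: each map is a uniform limit of conjugates of the other, and the conjugacies act in a fixed way on $K$-theory. They proved that this relation characterizes isomorphism for Cantor systems, and they intended it for connected spaces as well.

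Later positive results concern extensions of Cantor systems by circles and tori (\cite{LM2}, \cite{Su}, \cite{LLW}) and Furstenberg transformations of $\T^2$ (\cite{L2}); see also \cite{LP} and \cite{We}. The systems classified there are skew products, and the conjugacies are built fibre by fibre. A general minimal homeomorphism of a manifold comes with no such structure.

We treat the minimal homeomorphisms of $\T^2$ which are totally irrational pseudo-rotations. For a uniquely ergodic map this condition says that the range of the trace on $K_0(A_\alpha)$ has rank three, the largest possible. These maps can be far from translations; some have positive entropy \cite{BCL}. We prove the analogue of the Lin--Matui theorem for all of them (Theorem \ref{Tclass}). In particular, a uniquely ergodic minimal homeomorphism of $\T^2$ has the same crossed product as a given minimal translation if and only if the two are approximately $K$-conjugate.

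Two approximations are required. One is due to Kwapisz \cite{Kw}: the translation is a limit of conjugates of the pseudo-rotation. His paper deals with diffeomorphisms, so we include a proof for homeomorphisms along the same lines. Our main work is the opposite approximation, of the pseudo-rotation by conjugates of its own translation (Theorem \ref{Tmain}). B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP} proved the analogue of Kwapisz's theorem on the annulus and asked there for the opposite approximation. We answer the torus form of their question for maps with an invariant measure of full support, hence for minimal maps and for area preserving maps. The closest earlier result is Bramham's theorem \cite{Br}, extended to class $C^1$ by Le Calvez \cite{LC}, that smooth area preserving irrational pseudo-rotations of the disc are uniform limits of periodic maps. Periodic approximations would not suffice for classification, since $K$-theory records the rotation vector exactly.

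To replace the missing fibration we minimize total variation among Lyapunov functions. This is modelled on the theory of plane-like minimizers (see \cite{CL}). The strips between level curves of the minimizer turn out to be almost invariant. By varying the slope of the strips we find one for which the motion along them can be steered to the prescribed speed.

The torus is special. The uniquely ergodic minimal diffeomorphisms of odd spheres of dimension at least three all have the same crossed product \cite{TW}. We show that on each such sphere they fall into continuum many weak approximate conjugacy classes (Theorem \ref{Tsphere}). Isomorphism was known not to imply approximate $K$-conjugacy on the product of the Cantor set and the circle \cite[Example 9.2]{LM2}. Our examples are isotopic maps of a simply connected manifold. They are separated by counting the periodic orbits that appear when one map is deformed into another.

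Section 2 contains the definitions and two lemmas. The almost invariant strips are constructed in Section 3 and turned into conjugacies in Section 4. The classification on the torus is proved in Section 5, and spheres are discussed in Section 6.

\section{Preliminaries}

Let $j_\alpha:C(X)\to A_\alpha$ be the inclusion and $u_\alpha$ the canonical unitary. Suppose that $\sigma_n\alpha\sigma_n^{-1}\to\beta$ uniformly. By \cite[Proposition 3.2]{LM1} there is a unital sequential asymptotic morphism $\psi_n:A_\beta\to A_\alpha$ with
\[
\|\psi_n(u_\beta)-u_\alpha\|\to0,\qquad \|\psi_n(j_\beta(\varphi))-j_\alpha(\varphi\circ\sigma_n)\|\to0\quad(\varphi\in C(X)).
\]
When $X$ is a closed manifold the $K$-groups are finitely generated, and $\psi_n$ induces homomorphisms on them for large $n$.

\begin{Def}
The maps $\alpha$ and $\beta$ are \emph{weakly approximately conjugate} if $\sigma_n\alpha\sigma_n^{-1}\to\beta$ and $\sigma'_n\beta(\sigma'_n)^{-1}\to\alpha$ uniformly for some homeomorphisms $\sigma_n,\sigma_n'$. They are \emph{approximately $K$-conjugate} if these can be chosen so that the two asymptotic morphisms induce, for all large $n$, fixed mutually inverse isomorphisms of $(K_0,K_0^+,[1],K_1)$.
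\end{Def}

Let $\cH$ be the group of homeomorphisms of $\R^2$ that commute with the integer translations, with the uniform topology. Its elements are the lifts of the homeomorphisms of $\T^2$ isotopic to the identity. Put $R_v(z)=z+v$. A map $f\in\cH$, or its projection to $\T^2$, is a \emph{pseudo-rotation} if $(f^n(z)-z)/n$ converges uniformly to a constant $\rho(f)$. Equivalently, the mean of $f-\mathrm{id}$ is the same for all invariant probability measures on $\T^2$.

A vector $v$ is \emph{totally irrational} if $1,v_1,v_2$ are rationally independent. The vectors $m-nv$ with $m\in\Z^2$ and $n\ge1$ are then nonzero and dense in $\R^2$, and no two of them point in opposite directions. We write $\cP$ for the set of pseudo-rotations $f\in\cH$ which have a totally irrational rotation vector and an invariant probability measure of full support on $\T^2$.

A \emph{$\delta$-disc} is an open Euclidean disc of radius $\delta$. A \emph{return} of $f$ to a disc $U$ is a pair $(m,n)$ with $m\in\Z^2$, $n\ge1$ and $f^n(U)\cap(U+m)\neq\emptyset$.

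\begin{Lem}\label{Lreturn}
Let $f\in\cP$ and $0<\delta<1/10$. There are $\kappa\in(0,1)$ and neighbourhoods $\cN$ of $f$ and $\cV$ of $\rho(f)$ with the following property. For $g\in\cN$, $v\in\cV$ and any unit vector $\xi$, the map $g$ has a return $(m,n)$ to each $\delta$-disc with $\xi\cdot(m-nv)<-2\kappa$.
\end{Lem}

\begin{proof}
There are finitely many discs $U$ such that each $\delta$-disc contains an integer translate of one of them. Fix such a $U$ and an ergodic measure $\nu$ with $\nu(U)>0$. Let $(m(z),n(z))$ be the first return of $z\in U$, and put $V(z)=m(z)-n(z)\rho(f)$. Kac's formula and the invariance of $\nu|_U$ under the first return map give $\int_UV\,d\nu=0$.

If $\xi\cdot V\ge0$ almost everywhere, then almost all values of $V$ are orthogonal to $\xi$, and two of them point in opposite directions. This is impossible. So each $\xi$ is negative on $m-n\rho(f)$ for some return. By compactness finitely many returns serve for all $\xi$, with a uniform margin. They persist when $f$ is perturbed.
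\end{proof}

A \emph{strip} is the closed region $T$ between two disjoint properly embedded lines which are at finite Hausdorff distance from one straight line. With its two ends $\pm\infty$ it is a closed topological disc. We allow paths to begin or end at $\pm\infty$. Let $d_T(x,x')$ be the infimum of the Euclidean diameters of the paths from $x$ to $x'$ in $T$. This metric induces the usual topology.

A \emph{geodesic} of $T$ is an arc of a hyperbolic geodesic of its interior, together with its endpoints. The \emph{core} of $T$ is the geodesic from $-\infty$ to $+\infty$. The letter $C$ denotes absolute constants. The Gehring--Hayman theorem \cite[Theorem 4.20]{Po} says that a geodesic with endpoints $x,x'\in T$ has diameter at most $Cd_T(x,x')$.

\begin{Def}
Suppose that $f\in\cP$ and $\delta>0$ are given. A \emph{gauge} is a nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ which tends to $0$ at $0$ and depends only on $f$. A quantity is \emph{small} if it is at most $\mu(\delta)$ for a gauge $\mu$. A strip is \emph{thin} if it contains no $\delta$-disc. An arc $\lambda$ is \emph{taut in $T$} if, for a gauge $\mu$,
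\[
\diam\lambda[x,x']\le\mu(d_T(x,x')+\delta)\qquad(x,x'\in\lambda).
\]
\end{Def}

In each statement below, the gauges in the conclusion are determined by those in the hypotheses. Only a fixed finite number of gauges occurs in all. We assume $\delta$ is so near $0$ that all small quantities are less than $1/10$. Geodesics are taut.

\begin{Lem}\label{Lthin}
Let $T$ be a thin strip and $\lambda$ a taut arc in $T$. Let $\lambda'$ be a path in $T$ whose initial and terminal points are equal to, or at small $d_T$-distance from, those of $\lambda$.
\begin{enumerate}
\item Every point of $\lambda$ is at small $d_T$-distance from $\lambda'$.
\item If $\lambda'$ is also a taut arc, there is an increasing homeomorphism $\lambda\to\lambda'$ which moves points by a small $d_T$-distance. If a nonzero integer translation preserves $T$, $\lambda$ and $\lambda'$, the homeomorphism can be chosen to commute with it.
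\end{enumerate}
\end{Lem}

\begin{proof}
(1) We may assume that the endpoints agree. Let $x\in\lambda$ and $r\ge100\delta$. Place points on the circle of radius $2r$ about $x$, with spacing between $5\delta$ and $10\delta$, and move each by less than $\delta$ to a point outside $T$. They span a simple polygon $\Pi$ around $x$ with sides of length at most $12\delta$. Let $\Omega$ be the component of $T\setminus\Pi$ containing $x$. Its diameter is at most $6r$.

Suppose that $\lambda'$ misses $\Omega$. Then both endpoints of $\lambda$ lie in one component of the complement of $\Omega$ in $T\cup\{\pm\infty\}$. Since a disc is unicoherent, the frontier of this component is connected. It lies in $\Pi\cap T$, so it is a segment in $T$ of length at most $12\delta$. The arc $\lambda$ meets this segment before and after $x$, and the intervening subarc has diameter at least $r$. For a suitable small $r$ this contradicts tautness.

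(2) By (1) choose a map $\varphi:\lambda\to\lambda'$, not necessarily continuous, which respects endpoints and moves points by a small distance. The images of two sufficiently close points bound a small subarc of $\lambda'$.

Suppose that $x<x'$ and $\varphi(x')\le\varphi(x)$. As $x''$ runs from the beginning of $\lambda$ to $x$, the point $\varphi(x'')$ comes within a small subarc of $\varphi(x')$. Then $d_T(x'',x')$ is small, so $\diam\lambda[x,x']<r$ for a fixed small $r$.

Now cut $\lambda$ into arcs with diameters between $r$ and $2r$, periodically in the periodic case. The map $\varphi$ is strictly increasing on the division points, and the subarcs between their images are small. Any increasing interpolation will do. If $\diam\lambda<r$, both arcs are small and no cutting is needed.
\end{proof}

\section{Almost invariant strips}

In this section and the next, fix $f\in\cP$ and $\delta$, and take $\kappa,\cN,\cV$ from Lemma \ref{Lreturn}. Shrink $\cN$ so that $\|g^{\pm1}-f^{\pm1}\|<\delta$ on it. Then
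\[
|g^{\pm1}z-g^{\pm1}z'|\le\mu(|z-z'|+\delta)
\]
for a gauge independent of $g\in\cN$. Fix $g\in\cN\cap\cP$ and a totally irrational $v\in\cV$ with $v\ne\rho(g)$. For $0<\tau<|\rho(g)-v|/2$ let $\Xi$ be the arc of unit vectors $\xi$ with $\xi\cdot(\rho(g)-v)\ge\tau$. For $\xi\in\Xi$ write
\[
a=\xi\cdot v,\qquad y(z)=\xi^\perp\cdot z,
\]
where $\xi^\perp$ is $\xi$ turned counterclockwise through a right angle.

Triangulate $\R^2$ with vertex set $k^{-1}\Z^2$ by cutting all squares along parallel diagonals. Let $\St(p)$ be the closed star of a vertex $p$, and write $p\to p'$ if $g(\St(p))$ meets $\St(p')$. A real function $u$ on the vertices is \emph{admissible} for $\xi$ if
\[
u(p+m)=u(p)+\xi\cdot m\quad(m\in\Z^2),\qquad u(p')\ge u(p)+a\quad(p\to p').
\]
For large $N$ the functions $u_0=\frac1N\sum_{n<N}\xi\cdot g^n$ satisfy $u_0\circ g\ge u_0+a+\tau/2$ for all $\xi\in\Xi$. Take $k$ so large that they are admissible with strict inequalities, and that all stars and their images under $g^{\pm1}$ have diameter less than $\delta/4$. One further requirement on $\tau$ and $k$ is made in Proposition \ref{Pchains}. No gauge depends on $g$, $v$, $\tau$ or $k$.

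Give the edges $\Z^2$-periodic weights $w(pp')\in[1,2]$ such that the weights of the different orbits of edges are rationally independent. The \emph{variation} of $u$ is
\[
\sum w(pp')\,|u(p)-u(p')|,
\]
where the sum is over the edges modulo $\Z^2$. We extend functions on the vertices affinely over the triangles.

\begin{Lem}\label{Lmin}
For each $\xi\in\Xi$ there is a unique admissible $u=u_\xi$ of least variation with $u(0)=0$. It depends continuously on $\xi$ and satisfies $u\circ g\ge u+a$ on $\R^2$. The sets $\{u>c\}$ and $\{u<c\}$ are connected for every $c$.
\end{Lem}

\begin{proof}
The problem is finite dimensional and coercive, so minimizers exist. Let $u,u'$ be two of them. The maximum and minimum of $u$ and $u'+t$ are admissible, and their variations add up to at most those of $u$ and $u'$. So they are minimizers too. Let $Y$ be the set of vertices at which $u-u'$ is largest. Then $u-s1_Y$ is a minimizer for all $s>0$ near $0$. The derivative of its variation in $s$ is a sum of terms $\pm w(pp')$, one for each orbit of edges leaving $Y$. By rational independence no edge leaves $Y$. Thus $u-u'$ is constant.

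Strictly admissible functions are dense among admissible ones. After adding a linear function they are admissible for nearby $\xi$. Hence the least variation is upper semicontinuous in $\xi$, and continuity of $u_\xi$ follows from compactness and uniqueness.

We have $p\to p'$ for all vertices $p$ of a triangle containing $z$ and all vertices $p'$ of a triangle containing $gz$. This gives $u(gz)\ge u(z)+a$.

Let $\hat u(p)$ be the supremum of the numbers $c$ such that $p$ begins an infinite edge path along which $u>c$ and $u\to+\infty$. Given such a path, all vertices of the triangles that meet the $g$-images of its stars satisfy $u>c+a$. Hence $\hat u$ is admissible. If $pp'$ is an edge and $\hat u(p')<c<\hat u(p)$, then $u(p')\le c<u(p)$. So $\hat u$ has no larger variation than $u$, and $\hat u-u$ is constant. The sets $\{\hat u>c\}$ are connected by construction. For the sets $\{u<c\}$, replace $(g,u,\xi,v)$ by $(g^{-1},-u,-\xi,-v)$.
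\end{proof}

The functions $u_\xi(z)-\xi\cdot z$ are bounded uniformly in $\xi$. Call $c$ \emph{generic} if $c+\Z a$ contains no value of $u$ at a vertex. Then $\gamma_c=\{u=c\}$ is a single polygonal line, which we orient so that $y\to+\infty$. Every triangle meeting it has a vertex with $u>c$, so $u>c+a$ on $g\gamma_c$. For generic $c\le c'$ put
\[
S(c,c')=\{c\le u\le c'\},\qquad T(c,c')=\{u\ge c+a\}\cap g\{u\le c'\},\qquad G_c=T(c,c).
\]
Thus $G_c$ is the strip between $\gamma_{c+a}$ and $g\gamma_c$, and
\begin{equation}\label{eT}
T(c,c')=G_c\cup gS(c,c')=S(c+a,c'+a)\cup G_{c'}.
\end{equation}

\begin{Lem}\label{Ltaut}
For generic $c$, the line $\gamma_{c+a}$ is taut in $G_c$ and $\gamma_c$ is taut in $g^{-1}G_c$. Consequently $g\gamma_c$ is taut in $G_c$.
\end{Lem}

\begin{proof}
By the symmetry used above it suffices to prove the first assertion. Let $E_t$ be the set of vertices with $u>t$, and put $E=E_{c+a}$. Let $\per$ denote the total weight of the edges leaving a set of vertices. We compare perimeters only for sets which differ in finitely many vertices, so the differences make sense.

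Let $\Phi\subset E$ be finite, and suppose that $u(p)\le c$ whenever $p\to p'\in\Phi$. We claim that
\begin{equation}\label{eper}
\per(E\setminus\Phi)\ge\per(E).
\end{equation}
If not, we may replace $\Phi$ by a subset for which $\per(E\setminus\Phi)$ is least. For $t\ge c+a$, submodularity of the perimeter gives
\[
\per(E_t\setminus\Phi)-\per(E_t)\le\per(E\setminus\Phi)-\per\bigl(E\setminus(\Phi\setminus E_t)\bigr)\le0.
\]
The left side is negative for $t$ near $c+a$. Let $u'=c+a$ on $\Phi$ and $u'=u$ elsewhere. Then $u'(p')\ge u'(p)+a$ whenever $p\to p'$. Integration in $t$ shows that passing from $u$ to $u'$ lowers the variation on the edges meeting $\Phi$. By convexity, for sufficiently small $s>0$ the function $u+s\sum_{m\in\Z^2}(u'-u)\circ R_m$ is admissible and has less variation than $u$. This proves \eqref{eper}.

Now let $x,x'\in\gamma_{c+a}$ and $r=d_{G_c}(x,x')$. Join them by a crosscut $\sigma$ of $G_c$ of diameter less than $r+\delta$. Together with $\gamma_{c+a}[x,x']$ it bounds a disc $\Omega\subset G_c$. Let $B$ be the disc of radius $r+2\delta$ about $x$, and let $\Phi$ be the set of vertices in $\Omega\setminus B$.

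Suppose that $p\to p'\in\Phi$ and $u(p)>c$. The union of $g(\St(p))$ and a triangle at $p'$ meeting it is a connected set of diameter less than $\delta$ on which $u>c+a$. It joins $p'\in\Omega$ to $gp\notin G_c$, so it meets $\sigma$. This contradicts $p'\notin B$. Thus \eqref{eper} applies to $\Phi$.

Every edge from $\Phi$ to $E\setminus\Phi$ meets $\partial B$, so there are at most $Ck(r+\delta)$ of them. Every edge that crosses $\gamma_{c+a}[x,x']$ at distance more than $r+3\delta$ from $x$ joins $\Phi$ to the complement of $E$. By \eqref{eper} there are at most $2Ck(r+\delta)$ such edges. The arc crosses a new edge after every length $2/k$ at most. Its diameter is therefore bounded by an absolute multiple of $r+\delta$.
\end{proof}

\begin{Lem}\label{Lstrip}
Let $c\le c'\le c+2\kappa$, with $c,c'$ generic, and put $T=T(c,c')$.
\begin{enumerate}
\item $T$ is thin.
\item Let $c<c'$, and let $S$ be $gS(c,c')$ or $S(c+a,c'+a)$. Then $d_T\le d_S\le\mu(d_T+\delta)$ on $S$ for a gauge $\mu$. In particular, arcs taut in $S$ are taut in $T$.
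\item Let $c<c'$. There is $D_0$, independent of $\xi,c,c'$, such that $d_{S(c,c')}(z,z')\le D_0$ whenever $y(z)=y(z')$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $z\in T$ and $g^nz\in T+m$ with $n\ge1$, then
\[
c+na\le u(g^{n-1}z)\le c'+\xi\cdot m.
\]
So $\xi\cdot(m-nv)\ge-2\kappa$ for every return to a disc in $T$. Apply Lemma \ref{Lreturn}.

(2) By \eqref{eT}, an excursion of a path out of $S$ stays in $G_c$ or $G_{c'}$ and has both endpoints on one boundary line. Replace each excursion by the corresponding arc of that line, and use Lemma \ref{Ltaut}.

(3) All bounds here are independent of $\xi,c,c'$. The distance $|z-z'|$ is bounded. Since $\xi\cdot\rho(g)\ge a+\tau$, there is a fixed $N$ for which the segment from $g^Nz$ to $g^Nz'$ lies in $\{u\ge c+Na\}$. Apply $g^{-1}$ to it $N$ times, each time replacing excursions as in (2). This gives a path of bounded diameter from $z$ to $z'$ in $\{u\ge c\}$. Starting from $g^{-N}z$ and $g^{-N}z'$ gives one in $\{u\le c'\}$.

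Take a square of bounded size containing both paths. It is covered by its intersections with these two polyhedra. Since it is simply connected, the Mayer--Vietoris sequence shows that $z$ and $z'$ lie in one component of its intersection with $S(c,c')$.
\end{proof}

By Lemmas \ref{Lthin}, \ref{Ltaut} and \ref{Lstrip}(1), there is a small $\eta$ such that every point of $g\gamma_c$ is at $d_{G_c}$-distance less than $\eta-\delta$ from $\gamma_{c+a}$. So there are infinite sequences $z_n\in\gamma_{c+na}$ with $d_{G_{c+na}}(gz_n,z_{n+1})<\eta-\delta$. We call them \emph{level sequences}.

\begin{Def}
A \emph{chain} for $\xi$, with \emph{height} $c$, is a sequence $z_0,\dots,z_N$ such that $|u(z_n)-c-na|<\kappa/4$ and each $gz_n$ is joined to $z_{n+1}$ by a path of diameter less than $\eta$ in
\[
\{u>c+(n+1)a-\kappa/4\}\cap g\{u<c+na+\kappa/4\}.
\]
Its \emph{gain} is $y(z_N-z_0-Nv)$.
\end{Def}

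\begin{Prop}\label{Pchains}
The numbers $\tau$ and $k$ can be chosen so that the following holds. For every $\Delta>0$ some $\xi\in\Xi$ of rational direction has both a chain of gain greater than $\Delta$ and a chain of gain less than $-\Delta$.
\end{Prop}

\begin{proof}
Let $\Xi_+$ and $\Xi_-$ be the sets of $\xi$ having a chain of the first and of the second kind. They are open in $\Xi$, because $u_\xi$ is continuous in $\xi$. We show that they cover $\Xi$ and that both are nonempty. Their intersection is then a nonempty open set, which proves the proposition.

Fix $\xi$ and a level sequence $z_n\in\gamma_{c+na}$. Choose a square $Q$ of diameter less than $\delta$, on which $u$ varies by less than $\kappa/20$, and which the sequence visits modulo $\Z^2$ with positive upper density. List the visits as $z_{n_i}\in Q+m_i$, and put
\[
V_i=(m_{i+1}-m_i)-(n_{i+1}-n_i)v.
\]
Since $u(z_{n_i}-m_i)=c-\xi\cdot(m_i-n_iv)$, every sum of consecutive numbers $\xi\cdot V_i$ has absolute value less than $\kappa/20$. By positive density some vector $V$ occurs infinitely often among the $V_i$. If $\xi\cdot V=0$, put $V'=V$. Otherwise the bound on the sums gives $V'=V_j$ such that $\xi\cdot V'$ and $\xi\cdot V$ have opposite signs.

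Concatenate integer translates of the two pieces of the level sequence that correspond to $V$ and $V'$, joining them inside translates of $Q$. At each stage choose a piece that keeps the $\xi$-component of the accumulated vector $iV+jV'$ in $(-\kappa/20,\kappa/20)$. The resulting sequences are chains. The vectors $V,V'$ are nonzero and not opposite, so $|iV+jV'|\to\infty$. Hence the gains are unbounded, and $\xi\in\Xi_+\cup\Xi_-$.

It remains to choose $\tau$ and $k$. Put $b=|\rho(g)-v|$. There is $\varepsilon\in(0,\eta)$ such that all long $\varepsilon$-pseudo-orbits of $g$ have mean displacement within $b/2$ of $\rho(g)$. Apply Lemma \ref{Lreturn} to $g$ and a number $\delta'<\delta$, obtaining a neighbourhood $\cV'$ of $\rho(g)$. Choose $\tau<b/2$ so that $\cV'$ contains the closed $\tau$-disc about $\rho(g)$. Then choose $k$ so that the condition on stars holds with $\delta'$.

At an endpoint $\xi$ of $\Xi$ we have $a=\xi\cdot(\rho(g)-\tau\xi)$. The proof of Lemma \ref{Lstrip}(1) therefore shows that $G_c$ contains no $\delta'$-disc. Lemmas \ref{Lthin} and \ref{Ltaut} now apply with $(g,\delta')$ in place of $(f,\delta)$, and with gauges depending only on $g$. If $\delta'$ was chosen near enough to $0$, they give a level sequence which is an $\varepsilon$-pseudo-orbit. Finally, $y(\rho(g)-v)$ exceeds $b/2$ at one endpoint of $\Xi$ and is less than $-b/2$ at the other. So one endpoint is in $\Xi_+$ and the other in $\Xi_-$, for every $\Delta$.
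\end{proof}

The first half of this proof is related to the fact that a quasiperiodically forced circle map cannot be mode-locked at a totally irrational rotation vector \cite{BJ}.

\section{Approximation by conjugates of a translation}

Let $\xi\in\Xi$ have rational direction. Write $\xi\cdot\Z^2=\ell\Z$, and let $m_0$ generate the group of integer vectors orthogonal to $\xi$. The ratio $a/\ell$ is irrational. Choose $c_0$ with $c_0$ and $c_0+\kappa$ generic, and let $\Lambda=c_0+\Z a+\Z\ell$. For $c\in\Lambda$ put
\[
S_c=S(c,c+\kappa),\qquad T_c=T(c,c+\kappa),
\]
and let $K_c$ be the core of $S_c$. Then $K_c+m=K_{c+\xi\cdot m}$. The core is the $1/2$-level of the bounded harmonic function on $S_c$ with values $0$ on $\gamma_c$ and $1$ on $\gamma_{c+\kappa}$. By the maximum principle the cores are disjoint and are ordered like their indices.

By Lemma \ref{Lthin} there is a small $r_0$ such that every path joining the ends of $S_c$ passes within $d_{S_c}$-distance $r_0$ of every point of $K_c$. We say that $x\in K_c$ \emph{leads} $z\in S_c$ if the geodesic of $S_c$ from $z$ to $+\infty$ passes within $d_{S_c}$-distance $r_0$ of $x$.

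\begin{Lem}\label{Llead}
There is $D$, independent of $\xi$ and $c$, such that
\[
y(x)\ge y(z)+D\ \Longrightarrow\ x\text{ leads }z\ \Longrightarrow\ y(x)\ge y(z)-D.
\]
Moreover, if $x,x'\in K_c$ and $y(x')\ge y(x)+D$, then $x<x'$ on $K_c$.
\end{Lem}

\begin{proof}
By Lemma \ref{Lstrip}(3) and the Gehring--Hayman theorem, $y\ge y(z)-CD_0$ on the geodesic from $z$ to $+\infty$. Likewise $y\le y(z)+CD_0$ on the geodesic from $z$ to $-\infty$. The union of these two geodesics passes within $r_0$ of $x$. All the assertions follow with $D=CD_0+1$.
\end{proof}

By Lemmas \ref{Lstrip} and \ref{Lthin} there are increasing homeomorphisms $F:K_c\to K_{c+a}$ with $d_{T_c}(gx,Fx)$ small. We choose them to commute with $\Z^2$ as a family. For a small $r$, to be fixed in the next proof, cut the cores $\Z^2$-periodically into arcs with diameters between $r$ and $2r$. Let $s$ be an equivariant family of increasing homeomorphisms of the cores which advances each division point by two places. Put
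\[
P=sF,\qquad Q=s^{-1}F.
\]
Then $Q\le F\le P$, and
\begin{equation}\label{estep}
Qx\le x'\le Px\quad\Longrightarrow\quad d_{T_c}(gx,x')\text{ is small}.
\end{equation}

\begin{Lem}\label{Lspeed}
For suitable $r$ and $\xi$ we have
\[
y(P^nx-x-nv)\to+\infty,\qquad y(Q^nx-x-nv)\to-\infty,
\]
uniformly in $c\in\Lambda$ and $x\in K_c$.
\end{Lem}

\begin{proof}
We treat $P$. The argument for $Q$ is the same with the two ends interchanged.

Suppose that $x$ leads $z$, that $z'\in S_{c+a}$, and that $d_{T_c}(gz,z')\le\eta$. We show that $Px$ leads $z'$. The $g$-image of the geodesic from $z$ to $+\infty$ is taut in $T_c$. By Lemmas \ref{Lthin}(1) and \ref{Lstrip}(2), the geodesic $\lambda$ from $z'$ to $+\infty$ is therefore joined to $Fx$ by a path in $S_{c+a}$ of diameter at most $r_1$. Here $r_1$ is small and independent of $r$.

Follow the core from $-\infty$ to $Fx$, then this path, and then $\lambda$. The resulting path passes within $r_0$ of $Px$. Fix a small $r>C(r_0+r_1)$, where $C$ is the Gehring--Hayman constant. Then $Px$ is at $d_{S_{c+a}}$-distance more than $r_0+r_1$ from the part of the core up to $Fx$. So it is $\lambda$ that passes within $r_0$ of $Px$, as required.

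There is a bound $B$, independent of $\xi$, for $|Px-x-v|$ and $|Qx-x-v|$. Choose $N_1$ so that each point of $\R^2$ is at distance less than $\kappa/4$ from some $m-nv$ with $0\le n\le N_1$. Put
\[
D_1=D+N_1B+1,\qquad \Delta=D_1+D+2,
\]
and take $\xi$ from Proposition \ref{Pchains}. Let $z_0,\dots,z_N$ be a chain of height $c_*$ and gain greater than $\Delta$. Given $x\in K_c$, choose $m$ and $0\le n\le N_1$ with
\[
|c+na+\kappa/2-c_*-\xi\cdot m|<\kappa/4,\qquad |y(z_0+m-x-nv)+D_1|<1.
\]
By the first inequality, $z_j+m\in S_{c+(n+j)a}$, and the connecting paths of the translated chain lie in the strips $T_{c+(n+j)a}$. By the second inequality and Lemma \ref{Llead}, $P^nx$ leads $z_0+m$. Hence $P^{n+N}x$ leads $z_N+m$, and
\[
y\bigl(P^{n+N}x-x-(n+N)v\bigr)\ge\Delta-D_1-1-D=1.
\]
So from any point $P$ gains at least $1$ within $N_1+N$ steps. Iteration finishes the proof.
\end{proof}

\begin{Prop}\label{Pconj}
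There is $h\in\cH$ such that $\|hR_vh^{-1}-f\|$ is small.
\end{Prop}

\begin{proof}
It suffices to make $|h(z+v)-gh(z)|$ small for all $z$. Let $L_c=\{z:\xi\cdot z=c\}$, so that $L_c+v=L_{c+a}$. We first define increasing homeomorphisms $h:L_c\to K_c$ for a discrete set of levels, and then fill in the rest of the plane. All choices are made $\Z^2$-equivariantly.

\emph{Step 1.} Choose $h:L_{c_0}\to K_{c_0}$ commuting with $R_{m_0}$. As $c\to c_0$, the boundary polygons of $S_c$ converge to those of $S_{c_0}$. The harmonic functions defining the cores converge as well, so $K_c\to K_{c_0}$ in the $C^1$ sense. We can therefore choose maps $h:L_c\to K_c$, for $c\in\Lambda$ near $c_0$, which converge uniformly to the first one.

We keep these maps only for $c\in J+\ell\Z$, where $J=[c_0-j,c_0+j]$ and $j<\kappa/2$. On these lines $h-\mathrm{id}$ is bounded independently of $j$. Take $j$ so small that, for $c,c'\in J\cap\Lambda$, the images of points of $L_c$ and $L_{c'}$ with equal $y$ are joined in $S_c\cap S_{c'}$ by a segment of length less than $\delta$.

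Let $c$ and $c+Na$ be consecutive visits of the sequence $c_0+na$, $n\ge0$, to $J+\ell\Z$. By decreasing $j$ we make all such $N$ as large as we like. Lemmas \ref{Lspeed} and \ref{Llead} then give
\[
Q^Nh(z)\le h(z+Nv)\le P^Nh(z)\qquad(z\in L_c).
\]
For $0\le n\le N$ define
\[
h(z+nv)=\operatorname{median}\bigl(Q^nh(z),\ F^{n-N}h(z+Nv),\ P^nh(z)\bigr)\in K_{c+na}.
\]
This is an increasing homeomorphism of $L_{c+na}$ onto $K_{c+na}$, and it agrees with the given maps for $n=0,N$. Each of the three sequences satisfies $Qx_n\le x_{n+1}\le Px_n$, and therefore so does their median. By \eqref{estep},
\begin{equation}\label{eline}
d_{T_c}(gh(z),h(z+v))\text{ is small for }z\in L_c
\end{equation}
whenever $c\in c_0+na+\ell\Z$ and $n\ge0$.

\emph{Step 2.} Choose $M$ such that $Ma$ is within $j/2$ of $\ell\Z$ and all gaps of the set
\[
\cC=\{c_0+na:0\le n\le M\}+\ell\Z
\]
are shorter than $j/2$. We retain $h$ only on the lines $L_c$ with $c\in\cC$.

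For a gap $(c,c')$ of $\cC$, let $A$ be the strip between $K_c$ and $K_{c'}$. Call a segment from $L_c$ to $L_{c'}$ parallel to $\xi$ a \emph{rung}. We map each rung onto the geodesic of $A$ joining the images of its endpoints. These geodesics foliate $A$. Parametrizing them by the harmonic measure of $K_{c'}$ extends $h$ to an element of $\cH$. In Step 3 we change the parametrizations.

The strip $A$ lies in $S(c,c'+\kappa)$. A path in the latter can leave $A$ only by excursions in $S_c$ with endpoints on $K_c$, or in $S_{c'}$ with endpoints on $K_{c'}$. Replacing these by arcs of the cores shows that the geodesics of $A$ are taut in $S(c,c'+\kappa)$. In particular, the images of the rungs are small when the gap lies in $J+\ell\Z$. This includes the gaps adjacent to $c_0$ and to $c_0+Ma$.

\emph{Step 3.} Let $I=(c,c')$ be a gap of $\cC\setminus(c_0+Ma+\ell\Z)$. Then $I+a$ is a gap of $\cC\setminus(c_0+\ell\Z)$. Let $\sigma$ be a segment from $L_c$ to $L_{c'}$ parallel to $\xi$, and put
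\[
\lambda=gh(\sigma),\qquad \lambda'=h(\sigma+v).
\]
Both arcs lie in the thin strip $T=T(c,c'+\kappa)$. By \eqref{eline} their corresponding endpoints are at small $d_T$-distance. If $I$ is a gap of $\cC$, then $\lambda$ is taut in $T$ by Lemma \ref{Lstrip}(2). Otherwise $\lambda$ is small by Step 2. The same alternative holds for $I+a$ and $\lambda'$.

If one of $I$ and $I+a$ is not a gap of $\cC$, it follows that both arcs are small. Then $|h(z+v)-gh(z)|$ is small on $\sigma$, whatever the parametrizations.

If both are gaps of $\cC$, Lemma \ref{Lthin}(2) gives a reparametrization of $h$ on $\sigma+v$ for which $d_T(gh(z),h(z+v))$ is small on $\sigma$. The same reparametrization works for nearby rungs, with twice the bound. Since $\lambda'$ is taut, convex combinations of such reparametrizations also give a small bound. A periodic partition of unity therefore yields a continuous family of them.

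Modulo $\ell$ there are finitely many gaps of $\cC$. The partial map $I\mapsto I+a$ on them is injective and has no cycles. Along each of its orbits we keep the parametrization on the first gap and correct the following ones in turn. The estimate at each stage depends only on the unparametrized arcs, so errors do not accumulate. The resulting $h$ has the required property.
\end{proof}

\begin{thm}\label{Tmain}
Let $f$ be a lift of a totally irrational pseudo-rotation of $\T^2$ which has an invariant probability measure of full support. Then there are $h_n\in\cH$ such that
\[
h_nR_{\rho(f)}h_n^{-1}\to f\quad\text{uniformly}.
\]
\end{thm}

\begin{proof}
Given $\varepsilon>0$, choose $\delta$ so that the bound in Proposition \ref{Pconj} is less than $\varepsilon$. Let $\cN$ be the corresponding neighbourhood of $f$. First apply the proposition with a much smaller $\delta$, with $g=f$, and with a totally irrational $v\neq\rho(f)$ close to $\rho(f)$. This gives a conjugate $g_1\in\cN$ of $R_v$. Then $g_1\in\cP$ and $\rho(g_1)\ne\rho(f)$. Now apply the proposition with the original $\delta$, with $g=g_1$ and with $v=\rho(f)$.
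\end{proof}

\section{Approximate conjugacy on the torus}

The next statement is Kwapisz's for diffeomorphisms \cite{Kw}, and the use of cross-sections of the suspension is his idea.

\begin{Prop}\label{PKw}
If $f\in\cH$ is a pseudo-rotation with totally irrational vector $\rho$, then $R_\rho$ is a uniform limit of conjugates of $f$ in $\cH$.
\end{Prop}

\begin{proof}
For $b=(m,n)\in\Z^2\times\Z$ put $n(b)=n$ and $V(b)=m-n\rho$. We first find a basis $b_1,b_2,b_3$ of $\Z^3$ with $n(b_i)>0$ and $|V(b_i)|<\varepsilon$, of which $(\rho,1)$ is a positive combination.

Take a primitive $b_3$ with $n(b_3)>0$ and $|V(b_3)|<\varepsilon/2$. The component of $V$ orthogonal to $V(b_3)$ is injective on $\Z^3/\Z b_3$. Consecutive continued fraction approximations give bases $b_1,b_2$ of this quotient which tend to infinity in the direction of $(\rho,1)$, and on which that component has opposite signs and tends to $0$. Lift them so that $-|V(b_3)|^2\le V(b_i)\cdot V(b_3)<0$. Eventually all the conditions hold. Let $\omega_1,\omega_2,\omega_3$ be the dual basis.

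Let $\Z^3$ act on $\R^2\times\R$ by $(m,n)(z,t)=(f^{-n}z+m,t+n)$, with compact quotient $W$. An \emph{$i$-section} is a torus $F_i\subset W$ whose preimage consists of the graphs of continuous functions $\dots<t_i^k<t_i^{k+1}<\cdots$ on $\R^2$, where $b\in\Z^3$ shifts the index $k$ by $\omega_i(b)$. To obtain one, interpolate $f^n(z)$ linearly to a function $f_t(z)$, and average $\omega_i(f_t(z),t)$ over a long interval of $t$. The average increases at a definite rate along vertical lines, and its integer levels form an $i$-section.

Three sections can be put in general position by small vertical moves. Indeed, a smooth structure on $F_1$ gives one on a vertical product neighbourhood of $F_1$. Make $F_2$ smooth and transverse to $F_1$ there, extend the structure over the surface $F_2$ and its product neighbourhood, and repeat with $F_3$. Among triples in general position, minimize lexicographically the number of circles in $F_1\cap F_2$, the number of triple points, and the total number of intersection circles.

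We use one kind of move. Suppose that pieces of the sections bound a ball or solid torus $B$ which lifts to the region between two graphs. A homeomorphism supported near $B$ and preserving vertical lines can sweep the part of one section lying in $B$ to just above or just below $B$. The result is again a section.

Suppose that $F_i\cap F_j$, with $i<j$, is not a single circle. Its circles represent a primitive homology class of $F_j$. Hence some component of $F_j\setminus F_i$ is a disc, or an annulus which leaves $F_i$ on the same side at both boundary circles. With a disc or annulus in $F_i$ it bounds a region $B$ as above. Sweep $F_j$ out of $B$ through $F_i$. This lowers the number of circles in $F_i\cap F_j$. For $j=3$ it creates no triple points. If it removes none, the face of $B$ in $F_i$ misses $F_1\cap F_2$, and no new circles appear. This contradicts minimality, first for $(i,j)=(1,2)$ and then for $j=3$. So each $F_i\cap F_j$ is one circle.

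The two circles on $F_3$ have algebraic intersection number $\pm1$. If they meet more than once, they bound a bigon whose interior misses both. The corners of a lift of the bigon lie on one lift of $F_1\cap F_2$. The arc of that lift between the corners, together with the two sides of the bigon, bounds discs in lifts of $F_1$ and $F_2$. The three discs bound a ball $B$ in the closure of one complementary column of the lifts of $F_1\cup F_2$, and $B$ embeds in $W$. Through each face the vertical lines all enter $B$ or all leave it. So one face is the whole top or the whole bottom of $B$. Sweep the section containing that face across $B$. This removes the two corners, creates no triple point, and leaves $F_1\cap F_2$ a circle. Hence there is exactly one triple point.

Each $F_i$ is now cut by the other two sections into a single square. So there is an equivariant homeomorphism $\Phi$ from the union of all the graphs onto the union of the planes $\{\omega_i=k\}$ in $\R^3$, which preserves the position of each point relative to each graph. Assign to a point of $\R^2\times\R$ the index $b\in\Z^3$ for which $t_i^{\omega_i(b)}\le t<t_i^{\omega_i(b)+1}$ for all $i$. The frontier of the set where $n(b)\ge q$ is the graph of a continuous function $s_q$. The map $\Phi$ takes it onto the corresponding stepped surface in $\R^3$. Extending $V$ linearly, we obtain
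\[
H_q(z)=V\Phi(z,s_q(z)),\qquad H_q\in\cH.
\]
Equivariance gives $H_0f=R_\rho H_1$. Since all $n(b_i)\ge1$, the points $\Phi(z,s_0(z))$ and $\Phi(z,s_1(z))$ lie in a common closed lattice cube. Thus $\|H_1-H_0\|<3\varepsilon$, and $\|H_0fH_0^{-1}-R_\rho\|<3\varepsilon$.
\end{proof}

\begin{Lem}\label{LK}
The groups $K_*(A_\alpha)$, for $\alpha$ with a chosen lift in $\cH$, can be identified with one another so that the following holds. If $f,f',\sigma_n\in\cH$ and $\sigma_nf\sigma_n^{-1}\to f'$, then the associated asymptotic morphism induces this identification for all large $n$.
\end{Lem}

\begin{proof}
A family in $\cH$ parametrized by a compact contractible space $Z$ defines an algebra $C(Z\times\T^2)\rtimes\Z$. By the Pimsner--Voiculescu sequence and the five lemma, evaluation at any point of $Z$ is an isomorphism on $K$-theory. The group $\cH$ is simply connected and locally path connected (see \cite{Hm}). So transport along paths identifies the $K$-groups, independently of the path. The isomorphism given by conjugation by $\sigma_n$ respects the identification, as one sees by joining $\sigma_n$ to the identity.

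Join $f'$ to $\sigma_nf\sigma_n^{-1}$ by paths whose diameters tend to $0$, and let $Z$ be a shrinking star of intervals parametrizing these paths. Lift projections and unitaries which generate the $K$-theory of the central fibre to a neighbourhood of the centre. For large $n$, after conjugation by $\sigma_n$, their values at the $n$th tip are close to their images under $\psi_n$. This proves the lemma.
\end{proof}

We need three facts about crossed products by minimal homeomorphisms of $\T^2$.

First, the traces correspond to the invariant probability measures $\nu$. By Exel's theorem \cite{Ex}, the range of the trace $\nu$ on $K_0$ is generated by $1$ and the rotation numbers, with respect to $\nu$, of the invariant classes in $H^1(\T^2;\Z)$. Second, every state on $K_0$ of a unital nuclear $C^*$-algebra comes from a trace (\cite{BR}, \cite{Ha}). Third, if there is a unique trace and its range on $K_0$ is dense in $\R$, then the crossed product has tracial rank zero \cite{LP}. Such crossed products are classified by $(K_0,K_0^+,[1],K_1)$ \cite{L1}.

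\begin{thm}\label{Tclass}
Let $\alpha$ and $\beta$ be minimal homeomorphisms of $\T^2$, and suppose that $\alpha$ is a totally irrational pseudo-rotation. The following conditions are equivalent.
\begin{enumerate}
\item $\alpha$ is approximately $K$-conjugate to $\beta$.
\item $\alpha$ is weakly approximately conjugate to $\beta$, with each of the two sequences of conjugacies lying in a single isotopy class.
\item $(K_0(A_\alpha),K_0(A_\alpha)^+,[1])\cong(K_0(A_\beta),K_0(A_\beta)^+,[1])$.
\item $\beta$ is a pseudo-rotation, and $\rho(\beta)\equiv L\rho(\alpha)$ modulo $\Z^2$ for some $L\in GL_2(\Z)$.
\end{enumerate}
If both maps are uniquely ergodic, these are also equivalent to
\begin{enumerate}
\setcounter{enumi}{4}
\item $A_\alpha\cong A_\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (3) and (5) $\Rightarrow$ (3) are clear.

(3) $\Rightarrow$ (4). Every trace of $A_\alpha$ has range $\Z+\Z\rho_1+\Z\rho_2$ on $K_0$, where $\rho=\rho(\alpha)$. This group is countable and the trace space is convex. So $K_0(A_\alpha)$ has a unique state, and every trace of $A_\beta$ has the same range. As that range has rank three, $\beta$ acts trivially on $H^1$ and is isotopic to the identity. The rotation vector of each invariant measure of $\beta$ then lies in $GL_2(\Z)\rho+\Z^2$. These vectors form a convex set, so there is only one.

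(4) $\Rightarrow$ (1) and (2). After a linear conjugacy we may take lifts $f,f'$ of $\alpha,\beta$ with the same rotation vector $\rho$. Both are in $\cP$, by minimality. By Proposition \ref{PKw}, $R_\rho$ is in the closure of the conjugacy class of $f$ in $\cH$. By Theorem \ref{Tmain}, $f'$ is in the closure of that of $R_\rho$. Hence $f'$ is a limit of conjugates of $f$ in $\cH$, and conversely. This gives (2). By Lemma \ref{LK} the two asymptotic morphisms eventually induce fixed mutually inverse isomorphisms. Unital asymptotic morphisms preserve the unit and take classes of projections to classes of projections. This gives (1).

(2) $\Rightarrow$ (4). The map $\beta$ is isotopic to the identity, being a limit of conjugates of $\alpha$. Conjugation by homeomorphisms in one isotopy class changes its set of rotation vectors by a fixed linear map, up to integer translation. When the conjugates tend to $\alpha$, their invariant measures accumulate on invariant measures of $\alpha$. So the transformed set is the single point $\rho(\alpha)$.

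(1) $\Rightarrow$ (5) follows from the classification theorem quoted above.
\end{proof}

Without the restriction on the conjugacies, the rotation vector is lost.

\begin{Cor}
Any two minimal totally irrational pseudo-rotations of $\T^2$ are weakly approximately conjugate.
\end{Cor}

\begin{proof}
Applying two shears in turn shows that the $GL_2(\Z)$-orbit of a totally irrational vector is dense in $\T^2$. So each minimal translation is a limit of conjugates of any other. Now use Proposition \ref{PKw} and Theorem \ref{Tmain}.
\end{proof}

\section{Minimal systems on odd spheres}

Let $S$ be the unit sphere of $\C^k$, where $k\ge2$, and let $p>k$ be prime. Let $\cF$ be the space of continuous maps $S\to S$ without fixed points. It contracts to $-\mathrm{id}$ through the normalizations of $(1-t)f(x)-tx$. Let $\cF_p$ be the open subset on which $f^p$ has no fixed points. It contains $-\mathrm{id}$ and all minimal homeomorphisms.

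We use Fuller's description of periodic orbits as equivariant intersections \cite{Fu}; see \cite{KW} for a general theory. Let $(f_t)$ be a path in $\cF$ with endpoints in $\cF_p$. The set
\[
\{(x,t)\in S^{\Z/p}\times[0,1]:\ x_{i+1}=f_t(x_i)\text{ for all }i\}
\]
is the preimage of a product of diagonals under a $\Z/p$-equivariant map to $(S\times S)^{\Z/p}$. It is compact, misses $t=0,1$, and lies where the cyclic action is free. A small equivariant perturbation therefore makes it a transversely defined closed oriented one-manifold. The action preserves all orientations, because $p$ is odd.

Each circle of the quotient has a monodromy in $\Z/p$. By the usual cobordism argument, the sum of these monodromies is unchanged under homotopies of the path in $\cF$ which keep its endpoints in $\cF_p$. It is additive under concatenation.

\begin{Def}
For $f\in\cF_p$, let $I_p(f)\in\Z/p$ be this sum for any path in $\cF$ from $-\mathrm{id}$ to $f$. For a homeomorphism $\alpha\in\cF_p$ put $J_p(\alpha)=\{I_p(\alpha),I_p(r\alpha r)\}$, where $r$ is a fixed reflection.
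\end{Def}

\begin{Lem}\label{Linv}
The set $J_p(\alpha)$ is locally constant in $\alpha$ and invariant under conjugacy. Let $R_\theta$ be multiplication by $e^{2\pi i\theta}$. If $0<l<p$ and $l-1<p\theta<l<p\theta'<l+1$, then
\[
I_p(R_{\theta'})-I_p(R_\theta)=\pm k\,l^{-1}\quad\text{in }\Z/p.
\]
\end{Lem}

\begin{proof}
Nearby maps in $\cF_p$ are joined by a path in $\cF_p$, so $I_p$ is locally constant. The group of orientation preserving homeomorphisms of $S$ is path connected (\cite{Fi}, \cite{Ki}). Hence conjugation by its elements preserves $I_p$, and the first assertion follows.

Join $R_\theta$ to $R_{\theta'}$ through diagonal matrices, increasing one angle at a time. Points of period $p$ occur only when the moving angle is $l/p$, and they form the corresponding coordinate circle. Normal to this circle, the linearization of $f_t^p-\mathrm{id}$ is complex linear and invertible. The derivative in $t$ is a positive multiple of the tangent $ix$. So each of the $k$ circles is transversely defined, and they all have the same orientation relative to $ix$. The quotient circle is traced by the arc from $x$ to $e^{2\pi i/p}x$. The latter point is the $l'$th iterate of $x$, where $ll'\equiv1$ modulo $p$. The formula follows.
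\end{proof}

\begin{thm}\label{Tsphere}
On each sphere $S^{2k-1}$ with $k\ge2$ there is a family of continuum many uniquely ergodic minimal $C^\infty$ diffeomorphisms, isotopic to the identity, such that
\begin{enumerate}
\item their crossed products are all isomorphic;
\item no member of the family is a uniform limit of topological conjugates of another.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal A$ be the closure of the set of smooth conjugates of the maps $R_\theta$ in the group of $C^\infty$ diffeomorphisms. Fathi and Herman \cite{FH} showed that the uniquely ergodic minimal maps contain a dense $G_\delta$ subset $\mathcal M$ of $\mathcal A$. Their crossed products are all isomorphic by \cite{TW}.

Let $\mathcal E\subset\mathcal M\times\mathcal M$ be the set of pairs with $J_p(\alpha)=J_p(\beta)$ for all primes $p>k$. By Lemma \ref{Linv} it is closed, and it contains every pair in which one map is a limit of conjugates of the other. We claim that it is nowhere dense.

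Let $\alpha\in\mathcal M$, and let $U\subset\mathcal A$ be nonempty and open. For some diffeomorphism $h$, the set $U$ contains $hR_\theta h^{-1}$ for all $\theta$ in an open subinterval of $(0,1)$. For large $p$ this interval contains $l/p$ and $(l+1)/p$ with $2l+1\ne p$. The jumps $\pm kl^{-1}$ and $\pm k(l+1)^{-1}$ are nonzero, and so is their sum. Thus $I_p(R_\theta)$ takes three distinct values on the interval. One of them is not in $J_p(\alpha)$. For such a $\theta$ we have $J_p(hR_\theta h^{-1})\neq J_p(\alpha)$. The same inequality holds for the nearby elements of $\mathcal M\cap U$, which proves the claim.

By Mycielski's theorem \cite{My}, a nowhere dense relation containing the diagonal of a nonempty Polish space admits a Cantor set of pairwise unrelated points. Such a subset of $\mathcal M$ is the required family.
\end{proof}

\begin{Remark}
For uniquely ergodic systems on connected finite complexes, Lin \cite{L2} suggested a criterion for approximate $K$-conjugacy in terms of $K$-theory and traces, at least when the trace has dense range on $K_0$. Theorem \ref{Tclass} supports this expectation. On the spheres the range is $\Z$, and Theorem \ref{Tsphere} shows that some hypothesis of this kind is needed.

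Our method does not cover every minimal homeomorphism of $\T^2$. It leaves out the other isotopy classes, where the Furstenberg transformations are treated in \cite{L2}, as well as maps with a rationally dependent rotation vector or with more than one rotation vector. Nor does it settle the question of \cite{BCLP} on the annulus, since Proposition \ref{Pchains} depends on varying the slope of the strips.
\end{Remark}

\end{document}
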